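\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\c```

I'll restart the source cleanly below.

```latex
\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\cbar}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
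\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Shrinking rational maps with disconnected Julia set]{Rational maps with shrinking pullbacks and disconnected Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the wandering Julia components of rational maps under which pullbacks of small disks shrink uniformly, a class containing all topological Collet--Eckmann maps. Each such component is a point or is eventually mapped to a Jordan curve. Moreover, all Julia components are locally connected, and only finitely many periodic ones are of complex type. Critical points are allowed to be recurrent. For an arbitrary rational map, we show that infinitely many periodic components of complex type force two critical values into one full wandering component.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f:\cbar\to\cbar$ is a rational map of degree $d\ge2$, with {\bf Fatou set} $F_f$ and {\bf Julia set} $J_f$. Distances are spherical, and \cite{Mil} is our reference for the general theory. The connected components of $J_f$ are called {\bf Julia components}. The map $f$ sends each of them onto another, and a component is {\bf preperiodic} or {\bf wandering} according as its orbit is finite or infinite.

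A continuum is {\bf full}, {\bf annular}, or of {\bf complex type} if it has one, two, or at least three complementary components. Applying $f$ to a Julia component never increases this number; see \cite[Section 2]{CPY}.

McMullen reduced the study of a single periodic component to that of a connected Julia set.

\begin{thmA}[{\cite[Theorem 3.4]{Mc}}]
If a Julia component $K$ has period $p$ and is not a point, then $f^p|_K$ is conjugate, by a quasiconformal homeomorphism of $\cbar$, to the restriction of a rational map of degree at least two to its Julia set.
\end{thmA}

In particular $f^p$ is not injective on $K$. The theorem does not say how many such components there are. Cui and Peng \cite{CP} showed that the number of cycles of complex type is not bounded in terms of $d$, and Gao, Xu and Yang \cite{GXY} posed the following question.\vspace{5pt}

\noindent\emph{Problem 1. Can one rational map have infinitely many periodic Julia components of complex type?}\vspace{5pt}

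They proved that it cannot if every wandering component containing a critical value is non-recurrent.

For wandering components the model result is due to Pilgrim and Tan \cite{PT}. If $f$ is geometrically finite, then each wandering component is a point or is eventually mapped to a Jordan curve.\vspace{5pt}

\noindent\emph{Problem 2. For which other rational maps does this description hold?}\vspace{5pt}

It holds for polynomials, where wandering components are points \cite{BH,KS,QY}. More generally, a wandering component that meets the boundary of a Fatou domain is a point. This was shown in \cite{GXY} under a non-recurrence assumption, and by Zeng \cite{Z} in general. These results leave out the {\bf buried} components, which meet no such boundary and which include all wandering Jordan curves. For buried components, Cui, Peng and Tan \cite{CPT} gave sufficient conditions to be a point and studied the number of complementary components. Their method led to the next theorem of Cui, Peng and Yang.

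\begin{thmB}[{\cite[Theorem 2.1]{CPY}}]
Suppose that $J_f$ is disconnected and that no full wandering Julia component contains two critical values. If $K$ is a wandering Julia component, then $f^n(K)$ has at most two complementary components for all large $n$.
\end{thmB}

We treat all components, buried or not, for the following class. We call $f$ {\bf shrinking} if there is $r>0$ such that
\[
\omega(n):=\sup\{\diam W:\ W\text{ is a component of }f^{-n}(B(x,r)),\ x\in J_f\}
\]
tends to $0$ as $n\to\infty$. No rate is required. By a theorem of Przytycki, Rivera-Letelier and Smirnov \cite{PRS}, $\omega(n)$ decays exponentially for some $r$ exactly when there is $\lambda>1$ such that every periodic point in $J_f$ of period $k$ has multiplier of modulus at least $\lambda^k$. These are the topological Collet--Eckmann maps. They include the Collet--Eckmann maps and the maps without parabolic cycles whose critical points in $J_f$ are non-recurrent.

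\begin{thm}\label{thm:wander}
Let $f$ be a shrinking rational map with disconnected Julia set. Then every Julia component of $f$ is locally connected. If $K$ is a wandering Julia component, then either $K$ is a point, or $f^n(K)$ is a Jordan curve for all large $n$.
\end{thm}

Here the critical points may be recurrent, and nothing is assumed about the size of the postcritical set. Shrinking maps have no parabolic cycles, so the parabolic case of \cite{PT} is not included. For connected Julia sets, local connectivity was proved by Mihalache \cite{Mih} under a shrinking condition with a summable rate.

The classical method pulls back homotopies in the complement of the postcritical set. This is not possible when that set accumulates on the components under study, and we use no homotopies. Instead we measure a path by the number of small subpaths into which it can be cut, and we bound the resulting inner diameter of both sides of every puzzle curve. Up to an additive constant, one pullback halves this quantity, except near finitely many Julia components. The periodic exceptions can be used as puzzle boundaries, and the others are visited too rarely to matter. Section \ref{sec:wander} contains the proof.\vspace{3pt}

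Our second result concerns Problem 1 and has no dynamical hypothesis.

\begin{thm}\label{thm:pair}
If a rational map has infinitely many periodic Julia components of complex type, then one of its full wandering Julia components contains two distinct critical values.
\end{thm}

This is the periodic counterpart of Theorem B. Its proof starts from the combinatorial scheme of \cite{CPT,CPY}, in the periodic form given in \cite{GXY}. Together with the estimates behind Theorem \ref{thm:wander}, it gives the following.

\begin{thm}\label{thm:finite}
A rational map $f$ of degree $d$ has only finitely many periodic Julia components of complex type in each of the following cases.
\begin{enumerate}
\item $f$ is shrinking.
\item $f$ has no parabolic cycles and no rotation domains, and is sufficiently close to a given shrinking map of degree $d$ with $2d-2$ distinct critical values.
\item $d=3$ and $f$ has no Herman rings.
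\end{enumerate}
\end{thm}

In case (2) the map $f$ need not be shrinking; Cremer points and infinitely renormalizable critical points are allowed. We do not settle Problem 1 for arbitrary rational maps. Theorems \ref{thm:pair} and \ref{thm:finite} are proved in Section \ref{sec:periodic}.

\section{Wandering Julia components}\label{sec:wander}

This section proves Theorem \ref{thm:wander}. We make all estimates at one fixed scale $\delta$, since in that form they survive perturbation.

\subsection{Puzzle pieces and the length of a path}

A {\bf lift} of a path $\alpha$ by a rational map $h$ is a path $\beta$ with $h\circ\beta=\alpha$. There is a lift through any preimage of any point of $\alpha$, even if $\alpha$ meets critical values. We say that $f$ {\bf contracts at scale $\delta$} if there are $m\ge1$ and a neighborhood $U$ of $J_f$ such that every lift by $f^m$ of a path in $U$ of diameter at most $\delta$ has diameter at most $\delta/10$.

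\begin{lem}\label{lem:scale}
Let $f$ be shrinking. Then $F_f$ is a union of attracting basins. For each small $\delta>0$, all maps of degree $d$ in some neighborhood of $f$ contract at scale $\delta$.
\end{lem}

\begin{proof}
An arc in a parabolic basin is mapped into $B(x,r)$, with $x$ the parabolic point, by infinitely many iterates. If $x$ is on the boundary of a rotation domain, a small closed disk in the part of $B(x,r)$ inside that domain has pullbacks along the rotation whose diameters are bounded below. Both contradict $\omega(n)\to0$. The first claim follows from the classification of Fatou domains.

Let $\delta\le r/4$, choose $m$ with $\omega(m)\le\delta/10$, and let $U$ be the $r/2$-neighborhood of $J_f$. The compact set $\cbar\sm U$ lies in attracting basins, so $J_h\subset U$ for $h$ near $f$. Suppose that $h^m\circ\beta$ lies in $U$ and has diameter at most $\delta$. Then it lies in $B(x,3r/4)$ for some $x\in J_f$. For $h$ close enough to $f$, the path $f^m\circ\beta$ therefore lies in $B(x,r)$, and $\diam\beta\le\delta/10$.
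\end{proof}

Up to and including Proposition \ref{pro:scale} we assume the following.
\begin{quote}
$(*)$\quad $J_f$ is disconnected, $F_f$ is a union of attracting basins, and $f$ contracts at scale $\delta$, with data $m$ and $U$.
\end{quote}
Put $g=f^m$. It has the same periodic and the same wandering Julia components as $f$.

Choose smooth disks with disjoint closures about the attracting periodic points, so that $g$ maps the closure of their union into the union and their boundaries miss the critical orbits. Let $O$ be the preimage of this union under an iterate of $g$, so high that $M:=\cbar\sm O$ lies in $U$. The sets $O_n=g^{-n}(O)$ satisfy $\ol{O_n}\subset O_{n+1}$ and exhaust $F_f$.

A {\bf curve} of depth $n$ is a component of $\pa O_n$. It is a smooth Jordan curve, and its two complementary components are its {\bf sides}. The map $g$ sends each curve of depth $n+1$ onto a curve of depth $n$ by a covering. A {\bf piece} of depth $n$ is a component of $\cbar\sm\ol{O_n}$. Its complementary components are closed disks bounded by curves of depth $n$; their interiors are its {\bf holes}. Write $P_n(K)$ for the piece of depth $n$ containing a Julia component $K$. Then:
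\begin{itemize}
\item[(P1)] $g:P_{n+1}(K)\to P_n(g(K))$ is proper, $\ol{P_{n+1}(K)}\subset P_n(K)$, and $\bigcap_nP_n(K)=K$.
\item[(P2)] Every complementary component $\Delta$ of $K$ is an increasing union of holes of the pieces $P_n(K)$, and these holes have their closures in $\Delta$.
\end{itemize}
Indeed, a continuum in $\Delta$ misses $\ol{P_n(K)}$ for large $n$, and so lies in one hole.

The {\bf length} $\ell(\alpha)$ of a path is the least number of subpaths of diameter at most $\delta$ into which it can be divided. It is finite and subadditive, and does not increase on passing to a subpath. Since $g^{-1}(M)\subset M\subset U$, we have:
\begin{itemize}
\item[(L1)] A lift by $g$ of a path $\alpha$ in $M$ lies in $M$ and has length at most $\lceil\ell(\alpha)/10\rceil$.
\item[(L2)] For each $\Lambda$ there is $n\ge1$ such that every lift by $g^n$ of a path in $M$ of length at most $\Lambda$ has diameter at most $\delta/10$.
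\end{itemize}
For (L2), apply (L1) until the length is $1$, and lift once more.

We use three quantities.
\begin{itemize}
\item The {\bf size} $s(\Omega)\le\infty$ of a domain is the least $s$ such that any two points of $\Omega$ are joined in $\Omega$ by a path of length at most $s$.
\item For a curve $\gamma$, $L(\gamma)$ is the larger of the sizes of its two sides.
\item For a simply connected domain $\Delta$, $b(\Delta)\le\infty$ is the least $b$ such that, for every compact $\Gamma\subset\Delta$, any two points outside $\Delta$ are joined by a path of length at most $b$ that avoids $\Gamma$.
\end{itemize}
For each curve $\gamma$, the number $L(\gamma)$ and the values of $b$ on its sides are finite, because the closures of the sides are closed disks. Our aim is to bound $L(\gamma)$ independently of $\gamma$.

Fix a finite set $Z$ containing the critical values of $g$ and a point of each component of $O$. A Julia component is {\bf special} if it meets $Z$, or if at least three of its complementary components meet $Z$. Two disjoint continua cannot both separate the same three points pairwise, so there are finitely many special components. A {\bf good domain} is a simply or doubly connected domain disjoint from $Z\cup O$.

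\begin{lem}\label{lem:good}
Let $K$ be a Julia component. For all large $n$, the piece $P=P_n(K)$ has the following properties.
\begin{enumerate}
\item Every curve in $P$ lies in a good domain of the form $\Delta$ or $\Delta\sm\ol H$, where $\Delta$ is a complementary component of $K$ and $H\subset\Delta$ is a hole of $P$.
\item If $K$ is not special, then $P$ lies in a good domain bounded by one or two curves of depth $n$.
\end{enumerate}
\end{lem}

\begin{proof}
By (P2), for large $n$ and every $\Delta$ meeting $Z$, the set $Z\cap\Delta$ lies in a single hole $H_\Delta$ of $P$. Each component of $O$ misses $P$ and contains a point of $Z$, so it lies in one of these holes. A curve in $P$ misses $K$ and thus lies in some $\Delta$. For (1), take $\Delta$ if it misses $Z$, and $\Delta\sm\ol{H_\Delta}$ otherwise. For (2), take the complement of the union of the one or two disks $\ol{H_\Delta}$.
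\end{proof}

\subsection{Two pullback lemmas}

In this subsection $\gamma'$ is a curve of depth at least $2$, $\Omega'$ is one of its sides, and $\gamma=g(\gamma')$. Let $\Omega$ be the side of $\gamma$ that receives the points of $\Omega'$ close to $\gamma'$.

\begin{lem}\label{lem:regular}
Suppose that $\gamma$ lies in a good domain $A$, and let $A'$ be the component of $g^{-1}(A)$ containing $\gamma'$. Assume that $b(\cbar\sm E)\le b$ for every complementary component $E$ of $A'$ contained in $\Omega'$. Then
\[
s(\Omega')\le \tfrac12L(\gamma)+2b+7.
\]
If $\Omega\subset A$, or if $\gamma$ separates the complementary components of $A$, then $L(\gamma)$ can be replaced by $s(\Omega)$.
\end{lem}

\begin{proof}
The map $g:A'\to A$ is a finite covering, so $A'$ has as many complementary components as $A$. Any two points of a complementary component $E\subset\Omega'$ are joined by a path of length at most $b$ that avoids $\gamma'$, and hence lies in $\Omega'$. All paths lifted below lie in $\ol A\subset M$, so (L1) applies to them. Put $l=s(\Omega)/10+1$ in the first two cases and $l=L(\gamma)/10+1$ in the third.\vspace{3pt}

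\emph{Case 1. $\Omega\subset A$.} Then $g:\Omega'\to\Omega$ is a homeomorphism, and $s(\Omega')\le l$.\vspace{3pt}

\emph{Case 2. $\gamma$ separates the two complementary components of $A$.} Then $\gamma'$ is the whole preimage of $\gamma$ in $A'$, and $\Omega'$ contains exactly one complementary component $E$ of $A'$. Let $x\in\Omega'\cap A'$. Join $g(x)\in\Omega$ to a point of $\Omega\sm A$ by a path in $\Omega$ of length at most $s(\Omega)$, and stop at its first point outside $A$. The lift from $x$ avoids $\gamma'$ and ends in $E$. Hence $s(\Omega')\le2l+b$.\vspace{3pt}

\emph{Case 3. The other side $W$ of $\gamma$ lies in $A$.} The preimage of $\ol W$ in $A'$ consists of disjoint closed disks, each mapped homeomorphically, and one of them is $\cbar\sm\Omega'$. Let $x\in\Omega'\cap A'$.

If $x$ lies in one of the other disks, move it close to the boundary of that disk along the lift of a path in $W$, and then across the boundary along a path of length $1$. Thus, at a cost of at most $l+1$, we may assume $g(x)\in\Omega\cap A$. As in Case 2, a lift of length at most $l$ now joins $x$ in $\Omega'$ to a complementary component of $A'$.

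If $A$ has two complementary components, join them by a path in $\Omega$ of length at most $L(\gamma)$. A subpath crosses $A$ from one to the other. Its lift in $A'$ joins the two complementary components of $A'$, avoids $\gamma'$, and has length at most $l$. Altogether
\[
s(\Omega')\le2(2l+1)+l+2b=\tfrac12L(\gamma)+2b+7.\qedhere
\]
\end{proof}

When no good domain is available, a crude estimate is enough.

\begin{lem}\label{lem:crude}
There is a constant $a\ge1$, independent of $\gamma'$, such that $L(\gamma')\le a(L(\gamma)+1)$.
\end{lem}

\begin{proof}
Choose $c$ so that any two points of a component of $\ol{O_1}$ are joined within it by a path of length at most $c$. These components miss $\gamma'$. Pick a point in each side of $\gamma$. Let $F$ consist of the preimages of these two points, together with one point of each component of $\ol{O_1}$. Then $\#F$ is bounded independently of $\gamma'$.

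We claim that each $x\in\Omega'$ is joined in $\Omega'$ to a point of $F$ by a path of length at most $R=L(\gamma)+c+1$. This is clear if $x\in\ol{O_1}$. Otherwise, after moving $x$ along a path of length $1$, we may assume $g(x)\notin\gamma\cup\ol O$. Join $g(x)$ within its side of $\gamma$ to the chosen point by a path of length at most $L(\gamma)$, and stop if the path meets $\ol O$. The lift from $x$ avoids $\gamma'$, has length at most $L(\gamma)$, and ends in $F\cup\ol{O_1}$. The claim follows.

For $z\in F\cap\Omega'$, let $B_z$ be the set of points joined to $z$ in $\Omega'$ by a path of length at most $R+1$. By the claim, the interiors of these sets cover the connected set $\Omega'$. So any two points of $\Omega'$ are linked by a chain of distinct sets $B_z$, and $s(\Omega')\le2(R+1)\#F$.
\end{proof}

\subsection{A uniform bound for all curves}

We first show that a bound on sizes along an orbit controls the boundary of a component.

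\begin{lem}\label{lem:boundary}
Let $K$ be a Julia component that is not a point. Suppose that the complementary components of all $g^n(K)$, $n\ge1$, have size at most $\Lambda$. Then the following hold.
\begin{enumerate}
\item All but finitely many complementary components of $K$ have diameter at most $\delta$.
\item If $\varphi:\D\to\Delta$ is a Riemann map onto a complementary component of $K$, then every $\zeta\in\pa\D$ has a neighborhood $N_\zeta$ with $\diam\varphi(N_\zeta\cap\D)\le\delta$.
\item $b(\Delta)$ is bounded over the complementary components $\Delta$ of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $n$ from (L2), and put $K_n=g^n(K)$. The set $g^{-n}(K_n)$ has finitely many components, one of which is $K$.

(1) Call a complementary component of $K_n$ exceptional if it meets $O$ or contains a critical value of $g^n$. There are finitely many of these. Every complementary component $\Delta$ of $K$ contains a component $G$ of $\cbar\sm g^{-n}(K_n)$ whose boundary meets $K$. For all but finitely many $\Delta$, the image $g^n(G)$ is not exceptional. Then $g^n$ is a homeomorphism from $G$ onto a simply connected domain in $M$. So $\pa G$ is connected, hence lies in $K$, and $G=\Delta$. By (L2), $\diam\Delta\le\delta/10$.

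(2) By Wolff's lemma \cite[Proposition 2.2]{Pom}, there are radii $r_i\downarrow0$ such that the crosscuts $c_i=\varphi(\D\cap\{|z-\zeta|=r_i\})$ have diameters tending to $0$. Put $G_i=\varphi(\D\cap\{|z-\zeta|<r_i\})$. These domains decrease and accumulate only on $K$. For large $i$ they therefore miss $\ol{O_n}$ and $g^{-n}(K_n)$, and $g^n$ maps them into one complementary component $\Delta_n$ of $K_n$. Fix $y\in\Delta_n$, and take $i$ so large that $G_i$ also misses $g^{-n}(y)$.

Given $z\in G_i$, join $g^n(z)$ to $y$ by a path in $\Delta_n$ of length at most $\Lambda$, and stop if it meets $\ol O$. The lift from $z$ stays in $\Delta$ and ends outside $G_i$, so it meets $c_i$. Its diameter is at most $\delta/10$. Thus $\diam G_i\le\delta/5+\diam c_i\le\delta$ for large $i$.

(3) By (1), (2) and the compactness of $\pa\D$, there is a constant $C$ with the following property. For every $\Delta$ and all $t<1$ close enough to $1$, each subarc of $\eta=\varphi(t\,\pa\D)$ has length at most $C$. Given a compact set $\Gamma\subset\Delta$, choose $t$ so that also $\Gamma\subset\varphi(t\D)$. Join two points outside $\Delta$ by a shortest spherical geodesic. If it meets $\eta$, replace the part between the first and last meetings by an arc of $\eta$. The resulting path avoids $\Gamma$ and has bounded length.
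\end{proof}

\begin{lem}\label{lem:periodic}
The complementary components of a periodic Julia component have uniformly bounded size.
\end{lem}

\begin{proof}
Choose $N$ so that Lemma \ref{lem:good}(1) holds at depth $N$ for every member of the cycle. Let $K$ be a member, let $n>N$, and let $\Omega'$ be a hole of $P_{n+1}(K)$ with boundary $\gamma'$. Then $\gamma=g(\gamma')$ bounds a hole $\Omega$ of $P_n(g(K))$, and $\Omega$ is the side corresponding to $\Omega'$. The curve $\gamma$ lies in a good domain $A=\Delta$ or $A=\Delta\sm\ol H$, where $\Delta\supset\Omega$ is a complementary component of $g(K)$ and $H$ is a hole of $P_N(g(K))$.

Either $\Omega\subset A$ or $\Omega\supset\ol H$. In the first case $\Omega'$ contains no complementary component of $A'$. In the second case $\gamma$ separates the complementary components of $A$, and the one complementary component of $A'$ in $\Omega'$ is bounded by a curve of depth $N+1$. There are finitely many such curves. So Lemma \ref{lem:regular} gives $s(\Omega')\le s(\Omega)/2+C$ with $C$ independent of $n$ and $\Omega'$. By induction on $n$, the holes have uniformly bounded size. Now apply (P2).
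\end{proof}

\begin{pro}\label{pro:bound}
There is a constant $\Lambda$ such that $L(\gamma)\le\Lambda$ for every curve $\gamma$. Consequently every complementary component of every Julia component has size at most $\Lambda$.
\end{pro}

\begin{proof}
Let $q$ be the number of special components that are not periodic. With $a$ as in Lemma \ref{lem:crude}, choose $T\ge1$ so that $(2a)^q2^{-T}\le1/2$.

For every Julia component $K$, choose a piece $P(K)\supset K$ as in Lemma \ref{lem:good}. If $K$ is special and not periodic, use (P1) to take it so small that
\begin{equation}\label{eq:rare}
g^j(P(K))\cap P(K)=\emptyset\qquad(1\le j\le T).
\end{equation}
Finitely many of these pieces cover $J_f$. Choose $N\ge1$, larger than their depths, so that they cover $\cbar\sm O_N$. Pieces are nested or disjoint, so every curve of depth greater than $N$ lies in one of them. Call such a curve \emph{irregular} if it lies in $P(K)$ for a special, non-periodic $K$, and \emph{regular} otherwise.\vspace{3pt}

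\emph{Claim. There is a constant $C$ such that $L(\gamma')\le L(\gamma)/2+C$ whenever $\gamma=g(\gamma')$ is regular.}\vspace{3pt}

By Lemma \ref{lem:good}, $\gamma$ lies in a good domain $A$ each of whose boundary components is a curve of depth at most $N$ or lies in a periodic special component. Let $E$ be a complementary component of $A'$. One possibility is that $\pa E$ is one of the finitely many curves of depth at most $N+1$. Otherwise $\pa E$ lies in a component $S$ of $g^{-1}(K)$, with $K$ periodic and special. In that case $S$ is connected and misses $A'$, so $S\subset E$, and $\cbar\sm E$ is a complementary component of $S$.

There are finitely many such $S$. If $S$ is a point, then $b(\cbar\sm E)=1$. If not, Lemmas \ref{lem:periodic} and \ref{lem:boundary}(3) bound $b(\cbar\sm E)$. So the claim follows from Lemma \ref{lem:regular}.\vspace{3pt}

Now let $\gamma$ have depth greater than $N+T$. By \eqref{eq:rare}, at most $q$ of the curves $g(\gamma),\dots,g^T(\gamma)$ are irregular. Apply Lemma \ref{lem:crude} at those steps and the claim at the others. This gives
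\[
L(\gamma)\le(2a)^q2^{-T}L(g^T(\gamma))+C'\le\tfrac12L(g^T(\gamma))+C',
\]
with $C'$ independent of $\gamma$. Only finitely many curves have depth at most $N+T$, so induction on the depth bounds $L$. The last assertion follows from (P2).
\end{proof}

\subsection{Wandering components are points or curves}

\begin{pro}\label{pro:scale}
Assume $(*)$, and let $K$ be a Julia component.
\begin{enumerate}
\item If $K$ is wandering and one of its iterates is full, then $\diam K\le\delta$.
\item If $K$ and all its iterates are annular, then every point of $K$ is within distance $\delta$ of both complementary components of $K$.
\end{enumerate}
\end{pro}

\begin{proof}
Take $\Lambda$ from Proposition \ref{pro:bound} and the corresponding $n$ from (L2). Write $K_j=g^j(K)$.

(1) Choose $j$ so that $K_i$ is full and contains no critical point of $g$ for all $i\ge j$. By (P2), there are sides $D$ of curves whose closures decrease to $K_{j+n}$. Let $D'$ be the component of $g^{-n}(D)$ containing $K_j$. If $D$ is small enough, then $D\subset M$ and $D'$ contains no critical point of $g^n$, so $g^n:D'\to D$ is a homeomorphism. Since $s(D)\le\Lambda$, (L2) gives $\diam D'\le\delta/10$.

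Let $D''$ be the component of $g^{-j}(D')$ containing $K$. A path in $D''$ is obtained from a path in $D'\subset M$ by $j$ successive lifts, so it has diameter at most $\delta/10$. Hence $\diam K\le\delta$.

(2) Let $\Delta^\pm$ be the complementary components of $K$. Remove from $\cbar$ the closure of a large hole in each of them. This gives a neighborhood $W$ of $K$ such that $\ol W\cap g^{-n}(K_n)=K$ and both sets $W\cap\Delta^\pm$ are connected. Each of these two sets is mapped by $g^n$ into a single complementary component of $K_n$. Since $g^n(W)$ is a neighborhood of $K_n$, the two components so obtained are different. Label them so that $g^n(W\cap\Delta^\pm)\subset\Delta_n^\pm$.

As a hole $H$ increases to $\Delta_n^+$, the compact set $R=\cbar\sm(H\cup\Delta_n^-)$ decreases to $K_n$. Fix $H$ so large that $R\subset M$ and $g^{-n}(R)\cap\pa W=\emptyset$.

Let $z\in K$. The side $\cbar\sm\ol H$ of $\pa H$ contains $K_n\cup\Delta_n^-$. Join $g^n(z)$ to $\Delta_n^-$ within this side by a path of length at most $\Lambda$, and stop at its first point in $\ol{\Delta_n^-}$. The stopped path lies in $R$. Its lift from $z$ therefore stays in $W$ and has diameter at most $\delta/10$. Since $g^n$ is open, the end of the lift is a limit of points of $W$ that map into $\Delta_n^-$, and all such points lie in $\Delta^-$. Thus $z$ is within $\delta/10$ of $\Delta^-$. The same argument applies to $\Delta^+$.
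\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wander}]
By Lemma \ref{lem:scale}, $(*)$ holds for every small $\delta$. The auxiliary objects depend on $\delta$, but the conclusions of Lemma \ref{lem:boundary}(1),(2) and Proposition \ref{pro:scale} do not refer to them. So we may let $\delta\to0$.

Let $K$ be a Julia component that is not a point. By Proposition \ref{pro:bound} and Lemma \ref{lem:boundary}, the Riemann map of each complementary component extends continuously to $\ol\D$, so its boundary is locally connected. Also, for each $\delta$ only finitely many complementary components have diameter greater than $\delta$. A continuum in the sphere with these two properties is locally connected \cite[Theorem VI.4.4]{Wh}.

By Proposition \ref{pro:scale}(1), a wandering component with a full iterate is a point. In particular the hypothesis of Theorem B holds. So if $K$ is wandering and is not a point, then $K'=f^n(K)$ is annular for all large $n$. For such $n$, Proposition \ref{pro:scale}(2) shows that $K'$ is the boundary of each of its complementary components $\Delta^+$ and $\Delta^-$.

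Let $\varphi:\ol\D\to\ol{\Delta^+}$ be the extended Riemann map. Suppose that two radii land at the same point of $K'$. Their images form a Jordan curve that misses $\Delta^-$. Both sides of this curve meet $K'$, because $\varphi$ is not constant on any arc of $\pa\D$. But $\Delta^-$ lies on one side, which contradicts $K'=\pa\Delta^-$. Hence $\varphi$ is injective on $\pa\D$, and $K'$ is a Jordan curve.
\end{proof}

\section{Finiteness of complex-type cycles}\label{sec:periodic}

We now prove Theorems \ref{thm:pair} and \ref{thm:finite}. In the first two subsections $f$ is any rational map with infinitely many periodic Julia components of complex type.

\subsection{Nested complex-type components}

The construction in this subsection follows \cite[Section 2]{CPY} and \cite[Section 3]{GXY}; we include the proofs.

Conjugate so that $f(\infty)=\infty$, and let $Z$ now consist of $\infty$ and the critical values of $f$. As before, only finitely many Julia components are special with respect to $Z$. Also, $f$ has finitely many Siegel disks. Discard the cycles of complex-type components that contain a special component or the boundary of a Siegel disk. Let $\mc C$ be the set of members of the remaining cycles, of which there are infinitely many.

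For a bounded continuum $K$, let $\wh K$ be the union of $K$ and its bounded complementary components. If $K\in\mc C$, at most one of these components meets $Z$. Let $\mc A$ be the set of $K\in\mc C$ for which there is one, and denote it by $V(K)$.

\begin{lem}\label{lem:step}
Let $K\in\mc C$.
\begin{enumerate}
\item If $f(K)\notin\mc A$, then $f:\wh K\to\wh{f(K)}$ is a homeomorphism.
\item If $f(K)\in\mc A$, then all bounded complementary components of $K$ but one are mapped homeomorphically onto bounded complementary components of $f(K)$ that miss $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the union of $f(K)$ and its complementary components that miss $Z$. It is a decreasing intersection of closed disks in case (1), and of closed annuli in case (2), all disjoint from $Z$. Over these sets $f$ is a covering. Hence the component $R'$ of $f^{-1}(R)$ containing $K$ has one, respectively two, complementary components, and in case (1) $f$ is injective on it. We have $\infty\notin R'$ because $f(\infty)=\infty$. Finally, $R'$ is the union of $K$ and of disks mapped homeomorphically onto complementary components of $f(K)$ that miss $Z$. Both statements follow.
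\end{proof}

For $K\in\mc A$, let $n(K)\ge1$ be its first return time to $\mc A$. By Lemma \ref{lem:step}, there is a bounded complementary component $U(K)$ of $K$ with the following property: for $1\le j\le n(K)$, every other bounded complementary component is mapped by $f^j$ homeomorphically onto a bounded complementary component of $f^j(K)$ that misses $Z$. Put
\[
\mc B=\{K\in\mc A:\ U(K)\ne V(K)\}.
\]

\begin{lem}\label{lem:nest}
There are $K_1,K_2,\ldots\in\mc B$ with $K_{k+1}\subset V(K_k)$ and $n(K_k)\to\infty$. Every iterate of $f$ is injective on $E=\bigcap_k\wh{K_k}$.
\end{lem}

\begin{proof}
We first show that every cycle in $\mc C$ meets $\mc B$. Suppose that one does not. Each of its members has at least two bounded complementary components. If the cycle meets $\mc A$, choose a member $K\in\mc A$ and a bounded complementary component $\Omega\ne V(K)$. Otherwise choose any bounded complementary component $\Omega$ of any member. Then every iterate of $f$ maps $\Omega$ homeomorphically onto a bounded complementary component of a member of the cycle. The iterates are thus bounded on $\Omega$, and $\Omega$ is a Fatou domain. By Sullivan's theorem it is eventually periodic. The return map is injective, so the periodic domain is a Siegel disk whose boundary lies in the cycle. This was excluded.

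Hence $\mc B$ is infinite, and infinitely many of the domains $V(K)$, $K\in\mc B$, contain the same critical value. For two such components $K$ and $K'$, either $K'\subset V(K)$ or $K\subset V(K')$. Suppose $K'\subset V(K)$. Since $V(K)\ne U(K)$, for $1\le j\le n(K)$ the set $\wh{f^j(K')}$ lies in the disk $f^j(V(K))$, which misses $Z$. So $n(K')>n(K)$. Ordering these components by their return times gives the sequence. The last claim holds because $f^j$ is injective on $\wh{K_k}$ for $j<n(K_k)$, by Lemma \ref{lem:step}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}\label{sub:pair}

Call $K\in\mc C$ {\bf polar} if $\wh K$ contains a pole of $f$. If $K$ is not polar, then $f(\wh K)\subset\wh{f(K)}$ by the maximum principle.

If $K$ is polar, then the component of $f^{-1}(\wh{f(K)})$ containing $K$ is not full. Indeed, it is bounded and contains no pole, so it cannot contain $\wh K$. The preimage of a disk with at most one critical value is a union of disks. Therefore $\wh{f(K)}$ contains at least two critical values.

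Take $K_k$ and $E$ from Lemma \ref{lem:nest}. The cycle of $K_k$ has a polar member. Otherwise the iterates of $f$ would be bounded on $V(K_k)$, which contains the Julia component $K_{k+1}$. Go backwards along the cycle from $K_k$ until a polar member is first met, and let $Y_k$ be the image of that member. Then for some $j_k\ge0$ we have $f^{j_k}(Y_k)=K_k$, and $f^j(Y_k)$ is not polar for $0\le j<j_k$. Hence
\begin{equation}\label{eq:into}
f^{j_k}(\wh{Y_k})\subset\wh{K_k}.
\end{equation}

Let $\tau_k<\infty$ be the first $j\ge0$ for which $f^j(Y_k)$ is polar. Lemma \ref{lem:step}(1) gives $\tau_k\ge j_k+n(K_k)-1$, so $\tau_k\to\infty$. Pass to a subsequence along which $\tau_k$ increases strictly and all $\wh{Y_k}$ contain the same two critical values $v\ne v'$. Then the $Y_k$ are distinct and their fillings are nested. If $\wh{Y_k}\subset\wh{Y_l}$, then $\wh{f^j(Y_k)}\subset\wh{f^j(Y_l)}$ for $j\le\tau_l$, and so $\tau_k\ge\tau_l$. The fillings therefore decrease, and
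\[
X=\bigcap_k\wh{Y_k}
\]
is a full continuum containing $v$ and $v'$.\vspace{3pt}

\emph{Claim 1. $\pa X$ is a Julia component.}\vspace{3pt}

The set $\pa X$ is connected, and it lies in $J_f$ because it is accumulated by the $Y_k$. Since $\tau_k\to\infty$, no iterate of $X$ contains a pole. So on $X$ the iterates omit three points: $\infty$, a finite pole, and a preimage of that pole. By Montel's theorem, $X\cap J_f=\pa X$. Each $Y_k$ is a Julia component that surrounds $X$ and misses it. Hence the Julia component containing $\pa X$ lies in every $\wh{Y_k}$, and equals $\pa X$.\vspace{3pt}

\emph{Claim 2. $\pa X$ is wandering.}\vspace{3pt}

Suppose that its orbit is finite. By \eqref{eq:into}, one component $K'$ of the orbit lies in infinitely many $\wh{K_k}$, and hence in $E$. So every iterate of $f$ is injective on $K'$. The return map is then injective on the periodic components in the orbit of $K'$. These are not points, since $v\ne v'$. This contradicts Theorem A.\vspace{3pt}

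A component of the interior of $X$ would be a Fatou domain with boundary in $\pa X$. By Claim 2 it would wander, contrary to Sullivan's theorem. Thus $X=\pa X$ is a full wandering Julia component containing $v$ and $v'$.\qed

\subsection{Proof of Theorem \ref{thm:finite}}

We may assume that $J_f$ is disconnected.

(1) By Lemma \ref{lem:scale} and Proposition \ref{pro:scale}(1), every full wandering component is a point. Apply Theorem \ref{thm:pair}.

(2) Let $f_0$ be the given shrinking map. Choose $\delta$ small enough for Lemma \ref{lem:scale}, and less than half the least distance between two critical values of $f_0$. If $f$ is close enough to $f_0$, then it contracts at scale $\delta$ and its critical values are more than $\delta$ apart. Since $f$ has no parabolic cycles and no rotation domains, it satisfies $(*)$. By Proposition \ref{pro:scale}(1), no full wandering component contains two critical values. Apply Theorem \ref{thm:pair}.

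(3) Suppose that there are infinitely many periodic components of complex type, and take $X$, $v$, $v'$ and $Y_k$ from Subsection \ref{sub:pair}.

Some Fatou domain contains two critical values $w\ne w'$. Otherwise each attracting or parabolic domain would be an increasing union of disks, and each preimage of a simply connected Fatou domain would be simply connected. As there are no Herman rings, $J_f$ would be connected.

Thus $v,v',w,w'$ are all the critical values of the cubic map $f$, and each has a transposition as local monodromy. Join $w$ to $w'$ by an arc $I\subset F_f$. The annulus $A=\cbar\sm(X\cup I)$ contains no critical value. The monodromy along its core is a product of two transpositions, so it is trivial or a $3$-cycle.

Suppose that it is a $3$-cycle. Then every Jordan disk containing $X$ and missing $I$ has connected preimage, which is a disk by the Riemann--Hurwitz formula. For large $k$ the set $\wh{Y_k}$ misses $I$, so $f^{-1}(\wh{Y_k})$ is a full continuum. This is impossible, because $Y_k$ is the image of a polar component.

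Hence the monodromy is trivial, and $f$ is injective on each component of $f^{-1}(A)$. All periodic Julia components lie in $A$, so $f$ is injective on each of them. This contradicts Theorem A.\qed

\end{document}
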